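\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsfonts,amsthm,mathtools,enumitem,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\hg}{\hat\gamma}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp Hardy--Sobolev--Maz'ya inequalities]{Sharp Hardy--Sobolev--Maz'ya inequalities and the threshold $\boldsymbol{N=p^2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sharp constant in the $L^p$ Hardy--Sobolev--Maz'ya inequality for $p<N\le p^2-20$. On the half-space, and on every convex or mean convex domain, it equals the Aubin--Talenti constant of $\R^N$. For large $p$ the same holds for $p<N\le p^2-e^{-p}$, whereas the constant is strictly smaller whenever $N\ge p^2$. Thus, for every large integer $p<N$, the sharp Hardy and Sobolev terms can be added together if and only if $N<p^2$. The results extend to singularities on affine subspaces of codimension $k\le p/5$. They follow from an inequality of P\'olya--Szeg\H{o} type, in which the Hardy deficit of a function dominates the whole Dirichlet energy of a majorant of its rearrangement.
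\end{abstract}

\maketitle

\section{Introduction}

The inequalities of Hardy and Sobolev are the two basic scale invariant lower bounds for the Dirichlet energy. Let $1<p<N$ and $p^*=\frac{Np}{N-p}$. Aubin \cite{Aubin} and Talenti \cite{Talenti} computed the best constant $S_{N,p}$ in
\begin{equation}\label{Sobolev}
\int_{\R^N}|\nabla u|^p\,dx\ge S_{N,p}\Big(\int_{\R^N}|u|^{p^*}dx\Big)^{p/p^*},
\end{equation}
and showed that $(1+|x|^{p/(p-1)})^{-(N-p)/p}$ is an extremal.

To state Hardy's inequality, let $\Om\subsetneq\R^N$ be open and nonempty, let $d(x)=\dist(x,\Om^c)$, and let $k\ge1$ be an integer. Following Barbatis, Filippas and Tertikas \cite{BFT}, we consider the condition
\begin{equation}\label{C}
\Delta d\le\frac{k-1}{d}\quad\text{in the sense of distributions on }\Om.
\end{equation}
It holds with $k=1$ for convex domains, and for bounded $C^2$ domains with nonnegative mean curvature \cite{LLL}. It holds with equality for $\Om=\R^N\setminus K$, where $K$ is an affine subspace of codimension $k$. For $p>k$, condition \eqref{C} implies that the Hardy deficit
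\[
\mathcal D(u):=\int_\Om|\nabla u|^p\,dx-\Big|\frac{p-k}{p}\Big|^p\int_\Om\frac{|u|^p}{d^p}\,dx,\qquad u\in C_c^1(\Om),
\]
is nonnegative. In these examples the coefficient of the Hardy term is optimal.

\subsection{The sharp constant in Hardy--Sobolev--Maz'ya inequalities}
A Hardy--Sobolev--Maz'ya (HSM) inequality has the form
\begin{equation}\label{HSM}
\mathcal D(u)\ge C\Big(\int_\Om|u|^{p^*}dx\Big)^{p/p^*},\qquad u\in C_c^1(\Om),
\end{equation}
with $C>0$. Maz'ya \cite{Mazya} proved it for $p=2$ and affine singular sets. Filippas, Maz'ya and Tertikas \cite{FMT} treated bounded smooth domains for $p\ge2$. Frank and Loss \cite{FL} showed that, for $p\ge 2$, one constant serves all convex domains. Recently Banerjee, Kijaczko and Sahu \cite{BKS} settled the range $1<p<2$, both for affine singular sets and for the theorem of Frank and Loss.

Much less is known about the best constant $C_{p,k}(\Om)$ in \eqref{HSM}. Concentration at an interior point gives $C_{p,k}(\Om)\le S_{N,p}$. For the half-space and $p=2$, Tertikas and Tintarev \cite{TT} proved that this bound is strict if $N\ge4$, while Benguria, Frank and Loss \cite{BFL} proved that it is an equality if $N=3$. The introduction of \cite{BKS} records the latter as the only known value for affine singularities. Its proof uses duality and a comparison of Green functions, which are linear tools. Whether all convex domains share the constant of the half-space was asked for $p=2$ in \cite{TT} and \cite{FL}.

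Our main result shows that equality holds in a large nonlinear range, and locates the end of that range.

\begin{theorem}\label{main}
There is an absolute constant $p_0\ge11$ with the following property. Let $5k\le p<N$, let $\Om$ satisfy \eqref{C}, and assume that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $N\le p^2-\min\{2p-2,\,20\}$, or
\item $p\ge p_0$ and $N\le p^2-e^{-p}$.
\end{enumerate}
Then $C_{p,k}(\Om)=S_{N,p}$. That is, for all $u\in C_c^1(\Om)$,
\begin{equation}\label{sharp}
\int_\Om|\nabla u|^p\,dx-\Big(\frac{p-k}{p}\Big)^p\int_\Om\frac{|u|^p}{d^p}\,dx\ge S_{N,p}\Big(\int_\Om|u|^{p^*}dx\Big)^{p/p^*}.
\end{equation}
\end{theorem}

The converse below is an instance of the test function computation of \cite{BN,GV}.

\begin{proposition}\label{converse}
If $p>1$, $p\ne k$ and $N\ge p^2$, then $C_{p,k}(\Om)<S_{N,p}$ for every $\Om$.
\end{proposition}

For $k=1$ the two statements give the following.

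\begin{corollary}[Half-spaces and convex domains]
Let $1<p<N$ and let $\Om\subsetneq\R^N$ be a convex domain, or a bounded mean convex $C^2$ domain. Then
\[
C_{p,1}(\Om)=S_{N,p}\ \text{ if }p\ge\sqrt{N+20},\qquad C_{p,1}(\Om)<S_{N,p}\ \text{ if }p\le\sqrt N.
\]
If $p\ge p_0$ is an integer, then $C_{p,1}(\Om)=S_{N,p}$ if and only if $N<p^2$.
\end{corollary}

In particular, in the range of Theorem \ref{main} all convex domains have the constant of the half-space. The dimensions $N<p^2$ are the critical dimensions of the quasilinear Brezis--Nirenberg problem; see \cite{AE}. In those dimensions a small multiple of $\int|u|^p$ can be added to the right-hand side of \eqref{Sobolev} on a bounded domain \cite{BN,EPT}. In \eqref{sharp}, by contrast, the added term is scale invariant and has its largest possible coefficient.

\subsection{A rearrangement inequality for the Hardy deficit}
Theorem \ref{main} follows from a stronger statement. We write $u^*$ for the symmetric decreasing rearrangement of $|u|$.

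\begin{theorem}\label{PS}
Under the assumptions of Theorem \ref{main}, for every $u\in C_c^1(\Om)$ there is a radial nonincreasing function $U\in\dot W^{1,p}(\R^N)$ such that
\[
U\ge u^*\qquad\text{and}\qquad\int_{\R^N}|\nabla U|^p\,dx\le\mathcal D(u).
\]
\end{theorem}

Consequently, every embedding of $\dot W^{1,p}(\R^N)$ into a rearrangement invariant space keeps its sharp constant when the Hardy term is subtracted. For example, the Hardy--Littlewood inequality and Hardy's inequality for $U$ give, for every $x_0\in\R^N$,
\[
\int_\Om|\nabla u|^p\,dx\ge\Big(\frac{p-k}{p}\Big)^p\int_\Om\frac{|u|^p}{d^p}\,dx+\Big(\frac{N-p}{p}\Big)^p\int_\Om\frac{|u|^p}{|x-x_0|^p}\,dx.
\]
The closest earlier result of this kind is due to Nguyen \cite{Nguyen}, who bounded the $L^p$ Poincar\'e deficit on hyperbolic space from below by the energy of a Euclidean rearrangement. There the subtracted term is preserved by rearrangement. Ours is not, and the usual equivalence between the half-space and hyperbolic problems is special to $p=2$.

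The proof has two steps. First, we take for $U$ the least radial $p$-superharmonic majorant of $u^*$, and bound from below the energy saved in passing from $u$ to $U$. Superharmonic majorants were used to obtain Sobolev remainders in \cite{BL,GG}, and our computation is a version of the classical field method of Weierstrass. Second, we show that the saved energy exceeds the whole Hardy term. As in \cite{BFT,BKS}, we use a ground-state transformation, a convexity remainder and a vector field parallel to $\nabla d$. The new ingredient is to apply the \emph{quadratic} Hardy inequality to an auxiliary function of $u$ and $d$, with $|x|$ replaced by the volume radius of the level set of $u$ through $x$.

\begin{remark}
We do not determine the constant when $N\ge p^2$, which includes $1<p<2$ in dimensions $N\ge4$. Theorem \ref{main} does not cover $p<5k$, and we have not tried to optimize $20$ or $p_0$. For real $p$ some gap between $N$ and $p^2$ is necessary; see Section \ref{S5}.
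\end{remark}

\noindent\textbf{Organization of the article.}
Section \ref{S2} contains two elementary inequalities and the estimate for the saved energy. Section \ref{S3} reduces the comparison with the Hardy term to the choice of one function of two variables. That function is constructed in Section \ref{S4}, where Theorems \ref{main} and \ref{PS} are proved. Section \ref{S5} proves Proposition \ref{converse}.

\section{A P\'olya--Szeg\H{o} inequality with a quantitative remainder}\label{S2}

In Sections \ref{S2}--\ref{S4} we assume \eqref{C} and $5k\le p<N$, and we put
\[
\al=\frac{p-k}{p},\quad\beta=\frac{p-1}{p},\quad n=N-p,\quad\gamma=\frac{n}{p-1},\quad h=\frac{N-2}{2},\quad j=|k-2|.
\]
Thus $\frac45\le\al\le\beta$ and $N-p\gamma=p-\gamma=\frac{p^2-N}{p-1}$. For $X,Y\ge0$ let
\begin{equation}\label{B}
\B(X,Y):=X^p-\max_{0\le M\le Y}\big(pM^{p-1}X-(p-1)M^p\big).
\end{equation}
This equals $0$ if $X\le Y$, and $X^p-pY^{p-1}X+(p-1)Y^p$ if $X\ge Y$. It is homogeneous of degree $p$ and nonincreasing in $Y$.

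\begin{lemma}\label{elem}
Let $X\ge0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $W\ge0$ and $Z>0$, then
\[
W(X^2-Z^2)\le\B(X,Z)+\frac{2W^2}{p(p-1)Z^{p-4}}.
\]
\item If $0<Y\le\beta$, then
\[
1+\frac p2(X^2-1)\le\B(X,Y)+\frac{19p}{40}\,\al^2Y^2\Big(\frac Y\beta\Big)^j.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume $X\ge Z$. Since $p\ge5$, for $t\ge1$ we have
\[
t^{p-1}-1\ge\tfrac{p-1}{4}(t^4-1)\ge\tfrac{p-1}{2}\,t(t^2-1).
\]
Integration over $1\le t\le X/Z$ gives $\B(X,Z)\ge\frac{p(p-1)}8Z^{p-4}(X^2-Z^2)^2$. Now complete the square.

(ii) The case $X\le Y$ follows from the case $X=Y$, so let $X\ge Y$. We have $X^p-1-\frac p2(X^2-1)\ge\frac{p(p-2)}2(X-1)_+^2$. Therefore
\begin{align*}
\B(X,Y)-1-\tfrac p2(X^2-1)&\ge\tfrac{p(p-2)}2(X-1)_+^2-pY^{p-1}(X-1)-pY^{p-1}(1-\beta Y)\\
&\ge-pY^{p-1}\Big(1-\beta Y+\frac{Y^{p-1}}{2(p-2)}\Big).
\end{align*}
It remains to check that
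\[
Y^{p-3-j}(1-\beta Y)+\frac{Y^{2p-4-j}}{2(p-2)}\le\frac{19}{40}\,\al^2\beta^{-j}.
\]
If $k=1$, the left side is at most $Y(1-\beta Y)+\beta^p/6\le\frac5{16}+\frac1{6e}<0.38$, and the right side is at least $0.38$. If $k\ge2$, then $p\ge10$. The left side is at most $Y^2(1-\beta Y)+\frac1{16}\le\frac4{27\beta^2}+\frac1{16}<0.25$, and the right side exceeds $0.3$.
\end{proof}

Call $u\not\equiv0$ \emph{polyhedral} if it is continuous, nonnegative, compactly supported in $\Om$, affine on each of finitely many polyhedra covering its support, and $\nabla u\ne0$ a.e.\ on $\{u>0\}$. Fix such a $u$ and put $T=\max u$. Let $\omega_N$ be the volume of the unit ball.

\begin{definition}[Radial majorant]
Define $\ell(s)$ by $\omega_N\ell(s)^N=|\{u>s\}|$. Let $\tau$ be the greatest convex function on $[0,T)$ with $\tau(0)=0$ and $\tau\le\ell^{-\gamma}$. With $\tau'$ denoting the left derivative, set on $(0,T)$
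\[
L=\tau^{-1/\gamma},\qquad\sigma=\frac{\tau}{\tau'},\qquad\rho(s)=\frac{\sigma(s)}s,
\]
and let $U(x)=\tau^{-1}(|x|^{-\gamma})$.
\end{definition}

By the coarea formula, $\ell^N$ is Lipschitz, and preimages under $u$ of null subsets of $(0,T]$ are null. The isoperimetric inequality gives $-\ell'\ge1/\|\nabla u\|_\infty$ a.e. Comparison with the convex functions $\ell(s_0)^{-\gamma}(s-s_0)_+/(T-s_0)$ shows that $\tau>0$ on $(0,T)$ and $\tau(T-)=\infty$. Hence $\tau$ is an increasing bijection onto $[0,\infty)$, and
\begin{equation}\label{basic}
L\ge\ell,\qquad U\ge u^*,\qquad0<\rho\le1,\qquad-\frac{L'}{L}=\frac1{\gamma\sigma}=\frac{1}{\gamma\rho s}\quad\text{a.e.}
\end{equation}

\begin{lemma}[Saved energy]\label{saved}
Let $\theta\in[0,1)$ satisfy $4p\theta^n\le1$, and set
\[
\hg=(1+2\theta^n)\gamma,\qquad r=\max\{\ell,\theta L\}.
\]
Then
\[
\int_\Om|\nabla u|^p\,dx\ge\int_{\R^N}|\nabla U|^p\,dx+\int_{\{u>0\}}\B\Big(|\nabla u|,\frac{\hg\,\sigma(u)}{r(u)}\Big)dx.
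\]
\end{lemma}

\begin{proof}
For $A\ge1$ and $0<w\le1$ put
\[
\phi(w)=\min\Big\{\frac{Aw}{\max\{w,\theta\}},\,w^{-\gamma}\Big\},\qquad I(w)=\int_0^w\phi(t)^p\,nt^{n-1}dt.
\]
If $A=1$, then $I(1)\le1$. If $A=1+2\theta^n$, then $A^p\le2$, and $\phi=A$ on the interval $\theta^n\le w^n\le A^{1-p}$. Hence $I(1)\ge A-A^p\theta^n\ge1$. We may therefore fix $A\in[1,1+2\theta^n]$ with $I(1)=1$. We claim that
\begin{equation}\label{field}
w^{-n}I(w)\le\Phi(\phi(w)),\qquad\text{where }\Phi(t):=pt^{p-1}-(p-1)t^p.
\end{equation}
Indeed, there is $w_1\le1$ such that $\phi$ is nondecreasing on $(0,w_1]$ and equals $w^{-\gamma}$ on $[w_1,1]$. On $[w_1,1]$ we have $I(w)=p-(p-1)w^{-\gamma}$, which gives equality in \eqref{field}. On $(0,w_1]$ the average $w^{-n}I(w)$ is nondecreasing and at most $\phi(w)^p$. If $\phi(w)\le1$, use $\phi^p\le\Phi(\phi)$. If $\phi(w)\ge1$, use $w^{-n}I(w)\le\Phi(\phi(w_1))\le\Phi(\phi(w))$. This proves \eqref{field}.

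Now let $w=\ell/L$, $\phi=\phi(w)$ and $M=\gamma\sigma\phi/\ell$, regarded as functions of $s$. Then $M\le\hg\sigma/r$. Let $b\in(0,T)$ belong to the contact set $\{\ell=L\}$. By \eqref{B}, the coarea formula and the isoperimetric inequality,
\begin{align*}
\int_{\{0<u<b\}}\Big[|\nabla u|^p-\B\Big(|\nabla u|,\frac{\hg\sigma(u)}{r(u)}\Big)\Big]dx&\ge N\omega_N\int_0^b\big(pM^{p-1}+(p-1)M^p\ell'\big)\ell^{N-1}ds\\
&=N\omega_N\gamma^{p-1}\int_0^bJ\,ds,
\end{align*}
where $J=\sigma^{p-1}\ell^n\big(p\phi^{p-1}+n\phi^p\sigma\ell'/\ell\big)$.

Almost everywhere on the contact set we have $\phi=1$ and $\ell'=L'$, so $J=\sigma^{p-1}L^n$. On each component of its complement $\tau$ is affine. There $\sigma'=1$ and $(\sigma^pL^n)'=\sigma^{p-1}L^n$, and \eqref{field} gives
\[
\big(\sigma^pL^nI(w)\big)'=\sigma^{p-1}\ell^n\Big(w^{-n}I(w)+(p-1)\phi^p+n\phi^p\frac{\sigma\ell'}{\ell}\Big)\le J.
\]
At an endpoint of the component, either $I(w)=I(1)=1$, or $s=0$ and $\sigma^pL^n\to0$. So the integral of $J$ over the component is at least that of $\sigma^{p-1}L^n$. Summing over the components, we get
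\[
N\omega_N\gamma^{p-1}\int_0^bJ\,ds\ge N\omega_N\int_0^b\Big(\frac{\gamma\sigma}{L}\Big)^{p-1}L^{N-1}ds=\int_{\{U<b\}}|\nabla U|^p\,dx.
\]
Since $\tau(T-)=\infty$, the contact set accumulates at $T$. Let $b\to T$.
\end{proof}

\section{A quadratic Hardy inequality and the key estimate}\label{S3}

We keep $u$, $\theta$, $\hg$ and $r$ as in Lemma \ref{saved}. Two integral inequalities will be used. Since $r\ge\ell$, the set $\{u>0,\ r(u)<R\}$ has measure at most $\omega_NR^N$. The Hardy--Littlewood, Hardy and P\'olya--Szeg\H{o} inequalities therefore give
\begin{equation}\label{T1}
h^2\int_{\{u>0\}}\frac{f^2}{r(u)^2}\,dx\le h^2\int_{\R^N}\frac{(f^*)^2}{|x|^2}\,dx\le\int_{\R^N}|\nabla f|^2\,dx
\end{equation}
for compactly supported Lipschitz functions $f$. Next, by \eqref{C},
\begin{equation}\label{T2}
\int_\Om\mathcal L\zeta\,dx\ge0,\qquad\text{where }\mathcal L\zeta:=\nabla\zeta\cdot\nabla d+\frac{k-1}{d}\,\zeta,
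\end{equation}
for Lipschitz functions $\zeta\ge0$ with compact support in $\Om$. Recall that $|\nabla d|=1$ a.e.

Below, $s\in(0,T)$ stands for a value of $u$ and $t>0$ for a value of $d$. We write
\[
\D=t\,\partial_t,\qquad Q(s,t)=\frac{\hg\,t}{r(s)}.
\]
The function $Q$ compares the distance to the singular set with the size of the level set. It is continuous and strictly increasing in each variable.

\begin{definition}[Admissible corrector]\label{adm}
Let $g(s,t)$ be measurable and smooth in $t$, with $\D^ig$ bounded for each $i\ge0$. Set
\[
G(s,t)=\int_0^sg(\xi,t)\frac{d\xi}{\xi},\qquad q=\frac p2+g,\qquad a=\frac p2-1-\D G.
\]
We call $G$ \emph{admissible} if there is a constant $\Lambda$ such that:
\begin{enumerate}[label=\textup{(G\arabic*)}]
\item $g(s,t)=0$ whenever $\hg t\le L(s)$;
\item $q\ge0$, $a\ge0$ and $a(a+2-k)+\D^2G\ge\Lambda$;
\item for a.e.\ $s$ and all $t$ with $Q(s,t)>\al\beta$, there is $Z\ge\rho(s)Q(s,t)$ such that
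\begin{equation}\label{goal}
e^{2G}\Big[\Lambda-E+\frac{h^2t^2}{r^2}-q^2Z^2\Big]\ge\frac p2,\qquad\text{where }E:=\frac{4\al^pe^{2G}q^4}{p^2(p-1)Z^{p-4}}.
\end{equation}
\end{enumerate}
\end{definition}

Since $L(0+)=\infty$ and $r\le L$, condition (G1) ensures that $G$ is well defined and vanishes where $Q\le1$.

\begin{proposition}[Key estimate]\label{key}
Suppose that $(h/\hg)^2\ge\frac{19}{80}p^2$ and that an admissible $G$ exists. Then
\[
\al^p\int_\Om\frac{u^p}{d^p}\,dx\le\int_{\{u>0\}}\B\Big(|\nabla u|,\frac{\hg\,\sigma(u)}{r(u)}\Big)dx.
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the test functions.} Put
\[
c^2=\frac{2\al^p}{p},\qquad\nu=(2-k)_+\in\{0,1\},\qquad c_1=\al^{p-1}-\Big(\frac{p-2}2+\nu\Big)c^2\ge0,
\]
\[
F(s,t)=c\,s^{p/2}t^{1-p/2}e^{G(s,t)},\qquad\zeta_0(s,t)=-2\int_0^s(F_sF_t)(\xi,t)\,d\xi.
\]
By (G2) we have $F_s=qF/s\ge0$ and $F_t=-aF/t\le0$, so $\zeta_0\ge0$. Moreover,
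\begin{equation}\label{subh}
F_{tt}+\frac{k-1}{t}F_t=\big(a(a+2-k)+\D^2G\big)\frac F{t^2}\ge\Lambda\frac F{t^2}.
\end{equation}

We describe the curve $Q=\al\beta$ in two ways. First, let $s_1(t)=\inf\{s:Q(s,t)>\al\beta\}$. This function is nonincreasing. It is locally Lipschitz, by the lower bound for $-\ell'$ and by \eqref{basic}. Second, for $v>0$ let $R(v)$ be the unique $t$ with $Q(vt^\al,t)=\al\beta$. Then $R(v)$ is nonincreasing and $vR(v)^\al$ is nondecreasing. Hence $R$ is locally Lipschitz, and
\begin{equation}\label{mu}
0\le\mu(v):=-j\,\frac{vR'(v)}{R(v)}\le\frac j\al,\qquad p+\mu\le\frac{p-k+j}{\al}\le\frac p\al.
\end{equation}
On $\{u>0\}$ set $v=ud^{-\al}$ and $z=\min\{1,d/R(v)\}^j$, and define
\begin{align*}
f&=\sqrt z\,F(u,d),\\
\zeta&=\zeta_0(u,d)+c_1\min\{u,s_1(d)\}^pd^{1-p}+\nu c^2(1-z)u^pd^{1-p}.
\end{align*}
Extended by zero, $f$ and $\zeta$ are nonnegative Lipschitz functions with compact support in $\Om$. The chain rule applies a.e., because $F$ and $\zeta_0$ are differentiable at $(s,t)$ for all $t$ and all $s$ outside a fixed null set.

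By \eqref{T1} and \eqref{T2}, the function
\[
\mathcal N:=|\nabla f|^2-\frac{h^2f^2}{r(u)^2}+\mathcal L\zeta
\]
has nonnegative integral over $\{u>0\}$. Write $X=d|\nabla u|/u$, $Q=Q(u,d)$ and $\rho=\rho(u)$. By the homogeneity of $\B$, it suffices to prove that
\begin{equation}\label{pointwise}
\frac{d^p}{u^p}\,\mathcal N+\al^p\le\B(X,\rho Q)\qquad\text{a.e.\ on }\{u>0\}.
\end{equation}

\emph{Step 2: the set $Q\le\al\beta$.} Here $G=0$, $d\le R(v)$ and $u\le s_1(d)$. Thus $z=(d/R(v))^j$ and
\[
f=c\,v^{p/2}d^{1-k/2}\sqrt z,\qquad\zeta=v^pd^{1-k}(\al^{p-1}-\nu c^2z).
\]
Let $\eta=d\nabla v/v$ and $\eta_d=\eta\cdot\nabla d$. Then $X^2=|\eta|^2+2\al\eta_d+\al^2$ and $d\nabla z/z=j\nabla d+\mu\eta$. Using $1-\frac k2+\frac j2=\nu$ and $\nu j=\nu^2$, we find
\begin{align*}
\frac{d^p}{u^p}|\nabla f|^2&=c^2z\Big(\frac{(p+\mu)^2}4|\eta|^2+\nu(p+\mu)\eta_d+\nu^2\Big),\\
\frac{d^p}{u^p}\mathcal L\zeta&=p\al^{p-1}\eta_d-c^2z\big(\nu(p+\mu)\eta_d+\nu^2\big).
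\end{align*}
By \eqref{mu} and the choice of $c$, the sum of these is at most
\[
\tfrac p2\al^{p-2}|\eta|^2+p\al^{p-1}\eta_d=\tfrac p2\al^{p-2}(X^2-\al^2).
\]
Since $r(u)\ge r(vR(v)^\al)$, we have $Q\le\al\beta\,d/R(v)$. So $Y:=Q/\al$ satisfies $Y\le\beta$ and $z\ge(Y/\beta)^j$. Consequently
\[
\frac{d^p}{u^p}\,\frac{h^2f^2}{r(u)^2}=c^2z\,\frac{h^2Q^2}{\hg^2}\ge\al^p\,\frac{19p}{40}\,\al^2Y^2\Big(\frac Y\beta\Big)^j.
\]
Lemma \ref{elem}(ii), applied to $X/\al$ and $Y$, now bounds the left side of \eqref{pointwise} by $\B(X,Q)\le\B(X,\rho Q)$.

\emph{Step 3: the set $Q>\al\beta$.} Here $f=F(u,d)$ and $\zeta=\zeta_0(u,d)+c_1s_1(d)^pd^{1-p}$. The last term contributes a nonpositive amount to $\mathcal L\zeta$, because $s_1(t)^pt^{k-p}$ is nonincreasing. We also have
\[
\partial_s\zeta_0=-2F_sF_t,\qquad\partial_t\zeta_0=-F_t^2-2\int_0^sF_sF_{tt}\,d\xi.
\]
So the terms containing $\nabla u\cdot\nabla d$ and $F_t^2$ cancel in $|\nabla f|^2+\mathcal L\zeta$. By \eqref{subh},
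\[
|\nabla f|^2+\mathcal L\zeta\le F_s^2|\nabla u|^2-2\int_0^uF_s\Big(F_{tt}+\frac{k-1}dF_t\Big)d\xi\le F_s^2|\nabla u|^2-\Lambda\frac{F^2}{d^2}.
\]
Apply Lemma \ref{elem}(i) with $W=c^2e^{2G}q^2$ and with $Z$ from (G3). This yields
\begin{align*}
\frac{d^p}{u^p}\,\mathcal N&\le c^2e^{2G}\Big(q^2X^2-\Lambda-\frac{h^2d^2}{r^2}\Big)\\
&\le\B(X,Z)-c^2e^{2G}\Big[\Lambda-E+\frac{h^2d^2}{r^2}-q^2Z^2\Big]\le\B(X,\rho Q)-\al^p,
\end{align*}
which is \eqref{pointwise}.
\end{proof}

\section{Proof of the main theorems}\label{S4}

\begin{lemma}[Choice of the corrector]\label{corrector}
Under the assumptions of Theorem \ref{main}, for every polyhedral $u$ one can choose $\theta$ and $G$ so that the hypotheses of Lemma \ref{saved} and Proposition \ref{key} hold.
\end{lemma}

\begin{proof}
Put $\Lambda_0=\frac14(p-2)(p+2-2k)$. We shall use several times that
\begin{equation}\label{Ebound}
E\le\frac p4\beta^{7-p}\le\frac{ep}4\qquad\text{if }G\le0,\quad0\le q\le\frac p2,\quad Z=Q>\al\beta.
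\end{equation}

\smallskip
\emph{Case A: $N\le p^2-2p+2$.} Take $\theta=0$, $G=0$, $\Lambda=\Lambda_0$ and $Z=Q$. Then $\hg=\gamma$, and the assumption on $N$ says that $h/\gamma\ge p/2$. Thus $h^2t^2/r^2\ge q^2Z^2$, and we only need
\[
\Lambda_0\ge\frac p2+\frac p4\beta^{7-p}.
\]
For $k=1$ this reads $p-4\ge\beta^{7-p}$. It holds because the right side is at most $1$ for $5\le p\le7$, and at most $e$ for $p\ge7$. For $k\ge2$ we have $\Lambda_0\ge2(p-2)\ge1.6\,p$, which suffices.

\smallskip
In the remaining cases $p\ge11$ and $p^2-2p+2<N<p^2$. Hence $p-2<\gamma<p$, $N>101$ and $n>(p-1)(p-2)$. Take $\theta=\frac9{10}$. Then
\[
2pn\theta^n\le2p(p-1)(p-2)e^{-(p-1)(p-2)/10}<1.
\]
In particular $4p\theta^n\le1$. The number
\[
\delta:=N-p\hg=\frac{p^2-N-2pn\theta^n}{p-1}
\]
is less than $2$. Under (a) we now have $N\le p^2-20$, so $\delta\ge19/p$. Under (b) we have $\delta\ge e^{-p}/p$, provided $p_0$ is large. In both cases $\frac{2h}{p\hg}=\frac{N-2}{N-\delta}\ge0.98$, which gives $(h/\hg)^2\ge\frac{19}{80}p^2$.

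Let $\psi$ be the convolution of $\min\{1,(2w+\frac1{20})_+\}$ with a fixed mollifier supported in $[-\frac1{40},\frac1{40}]$. It is smooth and nondecreasing, and
\[
\psi=0\text{ on }(-\infty,-\tfrac1{20}],\qquad\min\{1,2w\}\le\psi(w)\le1,\qquad\int_\R(\psi'')_+\le2.
\]
We shall change variables by means of the following consequence of \eqref{basic}:
\begin{equation}\label{change}
\frac{ds}{\gamma s}=\rho\,d\log\frac1L\le d\log\frac1L.
\end{equation}

\smallskip
\emph{Case B: $p^2-2p+2<N\le p^2-20$.} Set
\[
\kappa(s,t)=\frac{\sqrt{N-1}\;t}{\theta L(s)},\qquad\kappa_*=\sqrt{0.08}\,p,\qquad g=-\frac1\gamma\,\psi\Big(\log\frac\kappa{\kappa_*}\Big),\qquad Z=Q.
\]
If $\hg t\le L$, then $\kappa\le\frac p{\theta(p-2)}<2<e^{-1/20}\kappa_*$, so (G1) holds. By \eqref{change},
\[
\D G\le0,\qquad\D^2G\ge-2,\qquad e^{-1/10}\frac{\kappa_*^2}{\max\{\kappa,\kappa_*\}^2}\le e^{2G}\le1.
\]
Hence (G2) holds with $\Lambda=\Lambda_0-2$. Using \eqref{Ebound}, $k\le p/5$ and $p\ge11$, we get
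\[
\Lambda-E\ge0.15p^2-0.48p-3\ge\kappa_*^2.
\]
Next, $0\le\hg q\le h+\varepsilon$, where $\varepsilon=1-\psi-\delta/2\in[-1,1]$. Since $\varepsilon^2\le1-\psi+\delta/2$,
\[
h^2-\hg^2q^2\ge(N-3)\frac\delta2-(N-1)(1-\psi).
\]
We also have $\theta^2\kappa^2\le(N-1)t^2/r^2\le\kappa^2$ and $(1-\psi)\kappa^2\le\min\{\kappa,\kappa_*\}^2$. As $Z=\hg t/r$, the bracket in \eqref{goal} is at least
\[
(\kappa_*^2-\kappa^2)_++0.39\,\delta\kappa^2\ge0.39\,\delta\max\{\kappa,\kappa_*\}^2.
\]
So the left side of \eqref{goal} is at least $0.9\cdot0.39\cdot\frac{19}p\cdot0.08p^2>\frac p2$.

\smallskip
\emph{Case C: $p\ge p_0$ and $p^2-2p+2<N\le p^2-e^{-p}$.} Now $\delta$ may be very small, and we compensate by letting $G$ increase before it decreases. All implied constants below are absolute, and $p$ is taken large. Put
\[
\lambda=\frac\gamma L,\qquad y(s)=\sup_{0<\xi\le s}\rho(\xi)\lambda(\xi).
\]
Then $ty\le t\lambda\le Q\le2t\lambda$ and $y(0+)=0$. We have $\rho\lambda=P/\tau'$, where $P=\gamma\tau^{1+1/\gamma}/s$ is increasing and locally Lipschitz. Since $\tau'$ is nondecreasing, $y/P$ is nonincreasing. Thus $y$ is locally Lipschitz and, for a.e.\ $s$,
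\begin{equation}\label{y}
0\le\frac{sy'}{y}\le\frac{sP'}{P}=\frac{1+\gamma(1-\rho)}{\gamma\rho}\le\frac2\rho,\qquad\text{and}\quad y=\rho\lambda\ \text{ if }y'>0.
\end{equation}
Fix a smooth unimodal function $\chi$ supported in $[7,27]$, with $0\le\chi\le\frac1{10}$ and $\int\chi=1$. Let $G=G_1-G_2$, where
\begin{align*}
G_1(s,t)&=p\int_0^s\chi\big(\log(ty(\xi))\big)\min\Big\{\frac{y'(\xi)}{y(\xi)},\frac{e^p}\xi\Big\}d\xi,\\
G_2(s,t)&=\int_0^s\psi\big(\log(t\lambda(\xi))-28\big)\frac{d\xi}{\gamma\xi}.
\end{align*}
Condition (G1) is clear, and $0<q\le pe^p$. Changing variables to $\log y$ in $G_1$, and using \eqref{change} in $G_2$, we obtain
\[
0\le G_1\le p,\qquad0\le G_2\le(\log(t\lambda)-27)_+,\qquad\D G\le\frac p{10},\qquad\D^2G=O(p).
\]
Hence $a\ge\frac{2p}5-1$ and $a+2-k\ge\frac p5$. So (G2) holds with $\Lambda=p^2/20$.

We turn to (G3). Call $(s,t)$ \emph{active} if the integrand of $G_1$ is positive at $\xi=s$. At an active point $y=\rho\lambda$ and $e^7<ty<e^{27}$. Take $Z=\rho Q$ at active points and $Z=Q$ elsewhere. In both cases $Z\ge ty$. If $ty\le e^7$, then \eqref{Ebound} applies. Otherwise $E\le4p^2e^{6p-7(p-4)}$. So $E\le p$ always. With $m=\hg qZ/Q\ge0$, the bracket in \eqref{goal} is therefore at least
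\begin{equation}\label{bracket}
\frac{p^2}{25}+\frac{t^2}{r^2}(h^2-m^2).
\end{equation}
At inactive points $m\le h+1-\psi-\delta/2$. At active points, \eqref{y} gives
\[
m\le\frac\hg\gamma\Big(\frac{p\gamma\rho}2+\frac p{10}\big(1+\gamma(1-\rho)\big)\Big)\le h+p-\frac{2p\gamma}5(1-\rho).
\]

Suppose first that $t\lambda\le e^{29}$. Then $t/r=O(1/p)$, $m\le h+p$ and $G\ge-2$. So \eqref{bracket} is at least $p^2/25-O(p)$, and \eqref{goal} follows.

Suppose now that $t\lambda>e^{29}$. Then $\psi=1$, and $\rho\le e^{-2}$ if the point is active. In either case $m\le h-\delta/2$. Since $t/r\ge t\lambda/\gamma$ and $h\ge\frac25\gamma^2$, the quantity \eqref{bracket} is at least
\begin{equation}\label{bracket2}
\frac{p^2}{25}+\frac\delta5(t\lambda)^2.
\end{equation}
Observe that, for any level $\xi$,
\begin{equation}\label{G2}
ty(\xi)\le e^{27}\quad\Longrightarrow\quad G_2(\xi,t)\le1.
\end{equation}
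Indeed, $\rho\le e^{27}/(t\lambda)$ on $(0,\xi]$, so \eqref{change} gives $G_2(\xi,t)\le\int_{27}^\infty e^{27-w}dw$. Thus, if $ty(s)\le e^{27}$, the first term of \eqref{bracket2} already yields \eqref{goal}.

Finally, let $ty(s)>e^{27}$. We claim that
\begin{equation}\label{amplified}
t\lambda(s)\,e^{G(s,t)}\ge e^p.
\end{equation}
By \eqref{change}, the function $t\lambda e^{-G_2}$ is nondecreasing in the level. Consider the interval of levels $\xi$ with $e^7\le ty(\xi)\le e^{27}$; it lies in $(0,s)$. If $\xi y'/y\le e^p$ a.e.\ on this interval, then $G_1(s,t)=p$. Since $t\lambda(s)e^{-G_2(s,t)}\ge1$, the claim follows. Otherwise, by \eqref{y}, the interval contains a level $\xi$ at which $y=\rho\lambda$ and $\rho<2e^{-p}$. Then \eqref{G2} gives
\[
t\lambda(s)e^{G(s,t)}\ge t\lambda(\xi)e^{-G_2(\xi,t)}\ge\tfrac12e^{p+6},
\]
and the claim follows again. By \eqref{bracket2} and \eqref{amplified}, the left side of \eqref{goal} is at least $e^{2p}\delta/5\ge e^p/(5p)\ge p/2$.
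\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{PS}}]
For polyhedral $u$, combine Lemma \ref{saved}, Proposition \ref{key} and Lemma \ref{corrector}.

Let $u\in C_c^1(\Om)$, $u\not\equiv0$. Interpolate $u$ affinely on fine regular triangulations, perturb the nonzero vertex values slightly so that they are distinct, and take absolute values. This gives polyhedral functions $u_i$, supported in a fixed compact subset of $\Om$, with $u_i\to|u|$ in $L^p$ and $\mathcal D(u_i)\to\mathcal D(u)$. Their majorants $U_i$ are bounded in $\dot W^{1,p}(\R^N)$. A subsequence converges weakly and a.e.\ to a radial nonincreasing function $U$. Since $u_i^*\to u^*$ in $L^p$, we have $U\ge u^*$. Weak lower semicontinuity gives $\int|\nabla U|^p\le\mathcal D(u)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By Theorem \ref{PS} and \eqref{Sobolev},
\[
\mathcal D(u)\ge\|\nabla U\|_p^p\ge S_{N,p}\|U\|_{p^*}^p\ge S_{N,p}\|u\|_{p^*}^p.
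\]
Conversely, $\mathcal D(u)\le\|\nabla u\|_p^p$, and by scaling the best Sobolev constant of any ball is $S_{N,p}$. Hence $C_{p,k}(\Om)=S_{N,p}$.
\end{proof}

\section{Strict inequality for \texorpdfstring{$N\ge p^2$}{N >= p2}}\label{S5}

\begin{proof}[\textbf{Proof of Proposition \ref{converse}}]
Now $\gamma=\frac{N-p}{p-1}\ge p$. Let $W(x)=(1+|x|^{p/(p-1)})^{-(N-p)/p}$, let $\varepsilon_R\le R^{-\gamma}$ be its value on $\{|x|=R\}$, and set $w_R=(W-\varepsilon_R)_+$. Then $\|\nabla w_R\|_p^p\le S_{N,p}\|W\|_{p^*}^p$. By convexity,
\[
\int_{\R^N}w_R^{p^*}\,dx\ge\int_{\R^N}W^{p^*}dx-p^*\varepsilon_R\int_{\R^N}W^{p^*-1}dx,
\]
and the last integral is finite because $\gamma(p^*-1)>N$. Hence
\[
\|\nabla w_R\|_p^p-S_{N,p}\|w_R\|_{p^*}^p\le CR^{-\gamma}.
\]
Translate and rescale $w_R$, preserving both norms, to a function $u_R$ whose support is a fixed closed ball in $\Om$. Since $d$ is bounded on that ball and $p\ne k$,
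\[
\mathcal D(u_R)-S_{N,p}\|u_R\|_{p^*}^p\le CR^{-\gamma}-c_0R^{-p}\int_{\R^N}w_R^p\,dx,
\]
with $c_0>0$ independent of $R$. If $\gamma>p$, the right side is negative for large $R$. If $\gamma=p$, the same is true, because then $\int w_R^p\to\int W^p=\infty$. Mollifying $u_R$ completes the proof.
\end{proof}

The strict inequality just obtained for a fixed test function is stable under small changes of $p$. Thus, if $\sqrt N>k$, inequality \eqref{sharp} also fails for all $p>\sqrt N$ sufficiently close to $\sqrt N$. In particular, the bound on $N$ in Theorem \ref{main}(b) cannot be replaced by $N<p^2$ for real $p$.

\end{document}
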